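\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathfrak X}
\newcommand{\Bos}{\mathrm{Bos}}
\newcommand{\Ferm}{\mathrm{Ferm}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The converse of the MacMahon master theorem]
{The converse of the MacMahon master theorem for Manin matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC (2020): Primary: 16S37; Secondary: 16T20, 05A19, 15A15.}

\begin{abstract}
An idempotent $A$ on the tensor square of a vector space determines a quadratic algebra $\X_A$ and a class of Manin matrices. The MacMahon master theorem is known for these matrices when $\X_A$ is Koszul. We prove the converse over every field: the master identity holds for all $A$-Manin matrices if and only if $\X_A$ is Koszul. The equivalence holds degree by degree, and we compute the first error term for every non-Koszul algebra. For relations of any degree $N\geq 3$ we show that the converse is false. We also obtain $N$-Koszul algebras that are not distributive.
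\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an idempotent matrix of size $n^2$ over a field $\K$. An $n\times n$ matrix $M$ with entries in a $\K$-algebra is an {\it $A$-Manin matrix} \cite{Ma,S} if
\begin{equation}
AM_1M_2(1-A)=0 .
\end{equation}
This says that the substitution $x_i\mapsto\sum_jM_{ij}x_j$ respects the relations $A(X\ot X)=0$ of a quadratic algebra $\X_A$. The traces of $M$ on the graded components of $\X_A$ and of its dual coalgebra form two power series, $\Bos$ and $\Ferm$. For the polynomial algebra and a matrix with commuting entries, the identity
\begin{equation}\label{e:mmt}
\Bos\times\Ferm=1
\end{equation}
is MacMahon's master theorem \cite{Mac}.

Noncommutative versions of \eqref{e:mmt} were obtained in \cite{GLZ} for one parameter, in \cite{KP} for several parameters and in \cite{MR} for supermatrices; see \cite{Han} for a recent proof of the first of these. Jing, Liu and Zhang \cite[Theorem 5.1]{JLZ} proved \eqref{e:mmt} over $\mathbb C$ for every $A$ such that $1-2A$ satisfies the braid relation. The widest sufficient condition known to us is that of Hai and Lorenz \cite{HL}: the identity holds whenever $\X_A$ is Koszul. Following work of Etingof and Pak \cite{EP}, Hai, Kriegk and Lorenz \cite{HKL} extended this to Berger's $N$-Koszul algebras \cite{B}, whose relations have degree $N$.

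These results leave open the question of necessity. For the unit matrix, \eqref{e:mmt} becomes the usual relation between the Hilbert series of an algebra and of its dual. Positselski \cite{P} and Roos \cite{R2} showed that this relation does not imply the Koszul property, since homology spaces of opposite parity can cancel in the Euler characteristic.

In this paper we determine exactly which idempotents obey the master theorem. We prove that {\it \eqref{e:mmt} holds for all $A$-Manin matrices if and only if $\X_A$ is Koszul} (Theorem \ref{t:main}). The reason is that, in the first degree where the Koszul property fails, the offending homology spaces have linearly independent characters. There is no restriction on the field, and a single Manin matrix over a finite-dimensional algebra detects the failure.

We also settle the same question for relations of higher degree, where the answer is the opposite. {\it For every $N\geq3$ there is an algebra that is not $N$-Koszul although all its Manin matrices satisfy the master identity} (Theorem \ref{t:higher}). Thus the theorem of Hai, Kriegk and Lorenz has a converse precisely when $N=2$. The same method gives $N$-Koszul algebras that are not distributive (Proposition \ref{p:nondist}); their existence was left open by Kriegk and Van den Bergh \cite{KV}.

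The sections are arranged as follows. Section \ref{s:manin} defines the two series for an arbitrary idempotent. Section \ref{s:systems} contains the linear algebra that excludes cancellation. In Section \ref{s:macmahon} we prove a master identity with correction terms and deduce the converse for quadratic algebras. Section \ref{s:higher} treats $N\geq3$.

\section{Manin matrices}\label{s:manin}

We refer to \cite{Ma,S} for Manin matrices of quadratic algebras and to \cite{HKL,KV} for higher degrees. The material of this section is known, and we recall it in the form needed later.

Let $\K$ be any field and $V$ the space of row vectors of length $n$, with basis $x_1,\ldots,x_n$. Matrices act on rows from the right, and images and kernels refer to this action. Fix $N\geq2$ and an idempotent $A\in\End(V^{\ot N})$ with image $R$, and put $\X=\X_A=T(V)/(R)$. Every subspace $R\subset V^{\ot N}$ arises in this way. An $n\times n$ matrix $M$ over a $\K$-algebra $\mathfrak R$ is an {\it $A$-Manin matrix} if
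\begin{equation}\label{e:manin}
AM_1\cdots M_N(1-A)=0,
\end{equation}
where $M_i$ denotes $M$ acting on the $i$th tensor factor.

For $1\leq a\leq k-N+1$ let $R_a=V^{\ot(a-1)}\ot R\ot V^{\ot(k-N-a+1)}\subset V^{\ot k}$. Set
\begin{equation*}
\X_k=V^{\ot k}\Big/\sum_aR_a,\qquad J_k=\bigcap_aR_a ,
\end{equation*}
both spaces being $V^{\ot k}$ when $k<N$. Let $Z_k$ be the algebra of all operators on $V^{\ot k}$ that preserve every $R_a$. The next lemma expresses the fact that $Z_k$ is dual to the degree $k$ component of Manin's bialgebra \cite{KV}.

\begin{lemma}\label{l:universal}
{\rm(1)} For every $A$-Manin matrix, $M_1\cdots M_k\in\mathfrak R\ot Z_k$.

{\rm(2)} For every $d$ there is an $A$-Manin matrix $M$ over a finite-dimensional algebra $\mathfrak R$ such that each $f\in Z_d$ equals $(\epsilon\ot1)(M_1\cdots M_d)$ for some linear form $\epsilon$ on $\mathfrak R$.
\end{lemma}

\begin{proof}
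Let $A_a$ be $A$ acting on the factors $a,\ldots,a+N-1$. Then $Z_k$ is defined by the linear equations $A_af(1-A_a)=0$, and (1) follows from \eqref{e:manin}.

For (2), let $\mathfrak R$ be the free algebra on the symbols $M_{ij}$ modulo the relations \eqref{e:manin} and all monomials of degree $d+1$. In the free algebra the entries of $M_1\cdots M_d$ form a basis of the degree $d$ part. Let $\epsilon$ send them to the corresponding entries of $f$ and vanish in all other degrees. The relations in degree $d$ are spanned by the entries of the matrices $A_aM_1\cdots M_d(1-A_a)$, which $\epsilon$ sends to $A_af(1-A_a)=0$. Hence $\epsilon$ is defined on $\mathfrak R$.
\end{proof}

The {\it character} of a finite-dimensional $Z_k$-module $U$ is
\begin{equation*}
\chi(U)=(1\ot\tr_U)(M_1\cdots M_k)\in\mathfrak R .
\end{equation*}
It is additive in exact sequences. Since $Z_{k+l}\subset Z_k\ot Z_l$, modules can be tensored, and $\chi(U\ot U')=\chi(U)\chi(U')$. Put $h_k=\chi(\X_k)$, $e_k=\chi(J_k)$ and
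\begin{equation}
\Bos=\sum_{k\geq0}h_kt^k,\qquad
\Ferm=\sum_{i\geq0}\big(e_{iN}t^{iN}-e_{iN+1}t^{iN+1}\big).
\end{equation}
For $N=2$ the second series is $\sum_k(-1)^ke_kt^k$.

\begin{remark}
If $S^{(k)}$ is any idempotent with kernel $\sum_aR_a$ and $A^{(k)}$ is any idempotent with image $J_k$, then
\begin{equation*}
h_k=\tr_{1,\ldots,k}S^{(k)}M_1\cdots M_k,\qquad e_k=\tr_{1,\ldots,k}A^{(k)}M_1\cdots M_k .
\end{equation*}
When $\K=\mathbb C$, $N=2$ and $1-2A$ satisfies the braid relation, one may take the symmetrizer and the antisymmetrizer. Our series are then those of \cite{JLZ}.
\end{remark}

The algebra $\X$ is {\it $N$-Koszul} \cite{B} if its Koszul complex
\begin{equation}\label{e:koszul}
\cdots\to\X\ot J_{2N}\to\X\ot J_{N+1}\to\X\ot J_N\to\X\ot V\to\X
\end{equation}
is exact in positive homological degrees. For $N=2$ this is the usual Koszul property.

\section{Systems of subspaces}\label{s:systems}

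The study of Koszul algebras through the relative position of the subspaces $R_a$ goes back to Backelin; see \cite[Chapters 1 and 2]{PP}, where collections all of whose proper subcollections are distributive play a central role. In this section we show that such minimal configurations have many endomorphisms. The idea comes from Goto's theorem \cite{G} that a maximal Buchsbaum module over a regular local ring is a direct sum of syzygies of the residue field. The systems $\Omega$ below play the part of these syzygies, and we give a direct proof of what we need.

Write $[r]=\{1,\ldots,r\}$. A {\it system} is a finite-dimensional space $W$ with subspaces $Y_a=Y_a(W)$, $a\in[r]$. A morphism is a linear map that sends each $Y_a$ into $Y_a$. For $I\subset[r]$ put $Y_I=\bigcap_{a\in I}Y_a$, with $Y_\emptyset=W$. We use two complexes:
\begin{equation}
C_q(W)=\bigoplus_{|I|=q}Y_I,\qquad
B_q(W)=\bigoplus_{|J|=q}W\Big/\sum_{a\notin J}Y_a .
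\end{equation}
In both, the differential deletes one element of the index set and applies the natural inclusion or projection. Deleting the $s$th smallest element carries the sign $(-1)^{s-1}$.

Write $H_q(W)=H_q(C(W))$, so that $H_0(W)=W/\sum_aY_a$. We call $W$ {\it acyclic} if $H_q(W)=0$ for all $q>0$. If $Y_a=W$ for some $a$, then $C(W)$ is the cone of an isomorphism and $W$ is acyclic. In particular every one-dimensional system is acyclic; its {\it type} is the set of $a$ with $Y_a\neq0$. The tensor product of two systems is $W\ot W'$ with the subspaces $Y_a\ot W'$ and $W\ot Y'_b$. Its complex is $C(W)\ot C(W')$, so a tensor product of acyclic systems is acyclic.

For $S\subset[r]$ let $W|_S$ be the system in which $Y_a$ is replaced by $0$ for all $a\notin S$. We call $W$ {\it almost acyclic} if $W|_S$ is acyclic for every $S\neq[r]$.

\begin{lemma}\label{l:transgression}
Let $r\geq2$. Then $H_q(W)=0$ for $q\geq r-1$. For almost acyclic systems there are natural isomorphisms
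\begin{equation*}
H_{q+1}(B(W))\cong H_q(W),\qquad 1\leq q\leq r-2 .
\end{equation*}
\end{lemma}

\begin{proof}
The map $C_r\to C_{r-1}$ is injective. The components of a cycle in $C_{r-1}$ agree up to sign, so they lie in $Y_{[r]}$ and the cycle is a boundary. This proves the first statement.

Consider the double complex with one summand $Y_I$ in bidegree $(|J|,|I|)$ for each pair of disjoint sets $J,I\subset[r]$. The two differentials delete an element of $J$ and of $I$ respectively. For fixed $I\neq[r]$ the first differential is exact. Hence the total homology is concentrated in degree $r$.

Taking homology with respect to the second differential gives a spectral sequence with
\begin{equation*}
E^1_{j,q}=\bigoplus_{|J|=j}H_q(W|_{[r]\setminus J}).
\end{equation*}
Thus $E^1_{j,0}=B_j(W)$ and $E^1_{0,q}=H_q(W)$, and all other terms vanish. The kernel and cokernel of $d^{q+1}\colon H_{q+1}(B(W))\to H_q(W)$ survive in total degrees $q+1$ and $q$. Both are therefore zero when $1\leq q\leq r-2$.
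\end{proof}

\begin{proposition}\label{p:onto}
Let $W$ be almost acyclic. Any family of linear operators on the spaces $H_q(W)$, $q\geq1$, is induced by a single endomorphism of the system $W$.
\end{proposition}

\begin{proof}
Fix $p$ with $1\leq p\leq r-2$. It suffices to realize every rank one operator on $H_p(W)$ by an endomorphism that is zero on $H_q(W)$ for all other $q\geq1$.

Let $\Lambda$ be the exterior algebra on $\theta_1,\ldots,\theta_r$, with monomial basis $\theta_I$, and put $\theta=\theta_1+\cdots+\theta_r$. Define a system
\begin{equation*}
\Omega=\Lambda^p/\theta\Lambda^{p-1}=\textstyle\bigwedge^p(\Lambda^1/\K\theta),\qquad
Y_a(\Omega)=\text{the image of }\theta_a\Lambda^{p-1}.
\end{equation*}
We describe the morphisms from and to $\Omega$.

A chain $(\zeta_I)\in C_p(W)$ is a cycle exactly when the map $\theta_I\mapsto\zeta_I$ kills $\theta\Lambda^{p-1}$. Therefore, naturally in $W$,
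\begin{equation}\label{e:from}
\mathrm{Hom}(\Omega,W)=\{\text{cycles in }C_p(W)\}.
\end{equation}

Multiplication by $\theta$ identifies $\Omega$ with $\{v\in\Lambda^{p+1}:\theta v=0\}$. Under this identification $Y_a(\Omega)$ consists of those $v$ that are divisible by $\theta_a$. Indeed, suppose that $v=\theta_av'$, where $v'$ does not involve $\theta_a$, and that $\theta v=0$. Then $(\theta-\theta_a)v'=0$, so $v'=(\theta-\theta_a)v''$ and $v=-\theta\theta_av''$. The other inclusion is clear. Hence a morphism $W\to\Omega$ is a map $w\mapsto\sum_{|J|=p+1}\eta_J(w)\theta_J$ whose values are killed by $\theta$, where $\eta_J\in W^*$ vanishes on $Y_a$ for $a\notin J$. This means that, naturally in $W$,
\begin{equation}\label{e:to}
\mathrm{Hom}(W,\Omega)=\{\text{cocycles in }B_{p+1}(W)^*\}.
\end{equation}

Next we compute the homology of $\Omega$. For each $b$, the $\theta_I$ with $|I|=p$ and $b\notin I$ form a basis of $\Omega$, and for $a\neq b$ those with $a\in I$ span $Y_a(\Omega)$. So $\Omega$ is almost acyclic. Moreover $Y_I(\Omega)$ is $\K\theta_I$ for $|I|=p$ and is zero for $|I|>p$. Thus $H_q(\Omega)=0$ for $q>p$.

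For $|J|\leq p$ the quotient $\Omega/\sum_{a\notin J}Y_a$ is the $p$th exterior power of a space of dimension less than $p$. Hence $B_j(\Omega)=0$ for $j\leq p$, and Lemma \ref{l:transgression} gives $H_q(\Omega)=0$ for $1\leq q<p$.

For $|I'|=p-1$, the only linear relation in $\Omega$ among the $\theta_a\theta_{I'}$, $a\notin I'$, is that their sum is zero. So $(c_I\theta_I)$ is a cycle only if all the scalars $c_I$ are equal. It follows that $\End(\Omega)=\K$. Since $C_{p+1}(\Omega)=B_p(\Omega)=0$, the spaces $H_p(\Omega)$ and $H_{p+1}(B(\Omega))^*$ are lines. They are generated by the elements that correspond to the identity in \eqref{e:from} and \eqref{e:to}.

Now let $\zeta\in H_p(W)$ and $\xi\in H_p(W)^*\cong H_{p+1}(B(W))^*$. By \eqref{e:from} some $\phi\colon\Omega\to W$ sends the first generator to $\zeta$. By \eqref{e:to} some $\psi\colon W\to\Omega$ pulls the second generator back to $\xi$. The isomorphism of Lemma \ref{l:transgression} is natural, so $\phi\circ\psi$ acts on $H_p(W)$ as $v\mapsto c\,\xi(v)\zeta$ with $c\neq0$. For the other $q\geq1$ its action factors through $H_q(\Omega)=0$.
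\end{proof}

\section{MacMahon Theorem and its converse}\label{s:macmahon}

The proofs of the master theorem in \cite{HL,HKL} take the character of the exact complex \eqref{e:koszul}. In this section we apply the same principle to the complex $C$, without assuming exactness, and then use Proposition \ref{p:onto} to separate the resulting terms.

We regard $V^{\ot k}$ as a system with the subspaces $R_a$. Its endomorphism algebra is $Z_k$. A system satisfies Berger's {\it extra condition} \cite{B} if
\begin{equation}\label{e:extra}
Y_a\cap Y_b\subset Y_c\qquad\text{whenever } a<c<b<a+N .
\end{equation}
For $N=2$ the condition is empty, so the following identity holds for every quadratic algebra. Its proof is the cluster method of Goulden and Jackson \cite{GJ} applied to characters.

\begin{proposition}\label{p:general}
Suppose that all the systems $V^{\ot k}$ satisfy \eqref{e:extra}. Then for every $A$-Manin matrix
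\begin{equation}\label{e:general}
\Ferm^{-1}=\Bos+\sum_{k}t^k\sum_{q\geq1}(-1)^q\chi\big(H_q(V^{\ot k})\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $H_0(V^{\ot k})=\X_k$, the right side equals $\sum_kt^k\sum_I(-1)^{|I|}\chi(Y_I)$. Divide $I$ into maximal clusters in which successive elements differ by less than $N$. A cluster with least element $a$ and greatest element $b$ covers $m=b-a+N$ tensor factors, and different clusters cover disjoint sets of factors. By \eqref{e:extra}, $Y_I$ is a tensor product with one factor $J_m$ for each cluster and one factor $J_1=V$ for each uncovered position.

Let $\mu_m$ be the sum of $(-1)^{|I|}$ over all clusters $I$ covering $m$ given consecutive positions. Then
\begin{equation*}
\sum_m\mu_mt^m=\frac{-t^N}{1+t+\cdots+t^{N-1}}=-\sum_{i\geq1}(t^{iN}-t^{iN+1}).
\end{equation*}
As $\chi$ is multiplicative, the right side of \eqref{e:general} is the inverse of $1-e_1t-\sum_m\mu_me_mt^m=\Ferm$.
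\end{proof}

For the rest of this section $N=2$. Let $\Tor_{i,k}$ be the degree $k$ part of $\Tor_i^{\X}(\K,\K)$. For $k\geq1$ it is computed by the bar complex, whose $i$th term is
\begin{equation}\label{e:bar}
\bigoplus_{c_1+\cdots+c_i=k,\ c_j\geq1}\X_{c_1}\ot\cdots\ot\X_{c_i}.
\end{equation}
Recording a composition by its proper partial sums identifies this term with $B_{i-1}(V^{\ot k})$. Hence $\Tor_{i,k}=H_{i-1}(B(V^{\ot k}))$ is a $Z_k$-module.

Since $\X$ is quadratic, a space $\Tor_{i,k}$ with $i\neq k$ can be nonzero only for $3\leq i\leq k-1$. We say that $\X$ is {\it Koszul up to degree $d$} if these spaces vanish for all $k\leq d$. It is Koszul if and only if this holds for every $d$ \cite[Chapter 2]{PP}.

\begin{theorem}[First error term]\label{t:error}
Let $N=2$ and let $\X_A$ be Koszul up to degree $d-1$. Then for every $A$-Manin matrix
\begin{equation}\label{e:error}
\Bos\times\Ferm\equiv1-t^d\sum_{i=3}^{d-1}(-1)^i\chi(\Tor_{i,d})\pmod{t^{d+1}}.
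\end{equation}
For the matrix of Lemma \ref{l:universal}{\rm(2)}, the characters of the nonzero modules in this sum are linearly independent over $\K$.
\end{theorem}

\begin{proof}
The systems $V^{\ot k}$ with $k\leq2$ are acyclic. Let $3\leq k\leq d$ and suppose that $V^{\ot l}$ is acyclic for all $l<k$. If $S\neq[k-1]$, then cutting between the factors $a$ and $a+1$ for every $a\notin S$ writes $V^{\ot k}|_S$ as a tensor product of such systems $V^{\ot l}$. So $V^{\ot k}$ is almost acyclic. Lemma \ref{l:transgression} gives isomorphisms of $Z_k$-modules
\begin{equation}\label{e:tor}
H_q(V^{\ot k})\cong\Tor_{q+2,k},\qquad1\leq q\leq k-3,
\end{equation}
and $H_q(V^{\ot k})=0$ for larger $q$. By induction, $V^{\ot k}$ is acyclic for all $k<d$, while $V^{\ot d}$ is almost acyclic and satisfies \eqref{e:tor}. Multiplying \eqref{e:general} by $\Ferm$ on the right, we obtain \eqref{e:error}.

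Suppose that $3\leq i\leq d-1$ and $\Tor_{i,d}\neq0$. By Proposition \ref{p:onto}, some $f\in Z_d$ acts on $\Tor_{i,d}$ as an idempotent of rank one and acts as zero on the other modules in the sum. The corresponding form $\epsilon$ of Lemma \ref{l:universal} satisfies $\epsilon(\chi(\Tor_{j,d}))=\delta_{ij}$ for $3\leq j\leq d-1$. This proves linear independence in every characteristic.
\end{proof}

We now have the main result. The implication from Koszulity to the master identity is the theorem of Hai and Lorenz \cite{HL}; the new statement is the converse.

\begin{theorem}[MacMahon Theorem and its converse]\label{t:main}
Let $A\in\End(V\ot V)$ be any idempotent over any field. For each $d\geq1$ the following are equivalent:
\begin{enumerate}
\item $\Bos\times\Ferm\equiv1\pmod{t^{d+1}}$ for all $A$-Manin matrices;
\item the same congruence holds for all $A$-Manin matrices over finite-dimensional algebras;
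\item $\X_A$ is Koszul up to degree $d$.
\end{enumerate}
In particular, $\Bos\times\Ferm=1$ for all $A$-Manin matrices if and only if $\X_A$ is Koszul.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by \eqref{e:error}. If (3) fails, let $d'\leq d$ be the least degree in which it fails. By Theorem \ref{t:error}, the coefficient of $t^{d'}$ in $\Bos\times\Ferm$ is nonzero for the matrix of Lemma \ref{l:universal}(2) associated with $d'$. So (2) fails.
\end{proof}

\begin{remark}
Hai and Lorenz derive \eqref{e:mmt} by applying $\chi$ to an identity in the Grothendieck ring of comodules over Manin's bialgebra. That identity is therefore also equivalent to the Koszul property. One cannot restrict Theorem \ref{t:main} to the unit matrix, by \cite{P,R2}. Nor does any fixed number of coefficients suffice, because non-Koszul algebras can be Koszul up to an arbitrarily high degree \cite{R1}.
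\end{remark}

\section{Relations of higher degree}\label{s:higher}

By \cite{HKL}, the identity $\Bos\times\Ferm=1$ holds for the Manin matrices of every $N$-Koszul algebra. In this section $N\geq3$, and we disprove the converse. We construct a system in which $H_1$ and $H_2$ are lines on which every endomorphism acts by the same scalar, and we realize it inside $V^{\ot d}$.

Our algebras are presented by quivers. A {\it layered quiver} is a finite quiver whose vertices have levels $0,\ldots,d$, where $d\geq N$, and whose arrows raise the level by one. We require a single vertex $o$ of level $0$ and a single vertex $o'$ of level $d$. A path from $o$ to $o'$ is {\it full}, and every vertex must lie on a full path.

Let $V$ have the arrows as a basis. Let $R$ be spanned by {\it relations}, each a linear combination of paths of length $N$ with the same endpoints. Products of noncomposable arrows are not set to zero in $\X$. The paths from $v$ to $v'$ span a subsystem $W(v,v')$ of a tensor power of $V$. We call $W=W(o,o')$ the {\it top system}. It has $r=d-N+1$ subspaces, and $Y_a$ is spanned by the extensions to full paths of the relations that start at level $a-1$.

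\begin{lemma}\label{l:quiver}
Suppose that the top system $W$ satisfies \eqref{e:extra} and that $W|_S$ is acyclic for every interval $S\subsetneq[r]$.
\begin{enumerate}
\item All the systems $V^{\ot k}$ satisfy \eqref{e:extra}. They are all acyclic if $W$ is.
\item If $\sum_{q\geq1}(-1)^q\tr_{H_q(W)}(f)=0$ for every endomorphism $f$ of the system $W$, then $\Bos\times\Ferm=1$ for all $A$-Manin matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v,v'$ have levels $c<c'$, and let $S=\{c+1,\ldots,c'-N+1\}$. Sorting full paths by their first $c$ and last $d-c'$ arrows shows that $W(v,v')$, with its indices shifted by $c$, is a direct summand of $W|_S$. So it satisfies \eqref{e:extra}, and it is acyclic unless $(v,v')=(o,o')$.

Call a place in a word a {\it break} if the two arrows there are not composable. Cut each word at its breaks and record the endpoints of the resulting paths. This decomposes the system $V^{\ot k}$ into direct summands
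\begin{equation}\label{e:pieces}
W(v_1,v_1')\ot\cdots\ot W(v_m,v_m').
\end{equation}
On such a summand $R_a$ is zero whenever its $N$ positions straddle a break. This proves (1). It also shows that $V^{\ot k}$ is acyclic for $k<d$, and that $H_q(V^{\ot d})=H_q(W)$ for $q\geq1$.

An element of $Z_d$ acts on the latter spaces through its component $W\to W$. Under the hypothesis of (2), Proposition \ref{p:general} therefore gives $\Ferm\equiv\Bos^{-1}\pmod{t^{d+1}}$.

Now let $k>d$. Every summand \eqref{e:pieces} has a break, so $J_k=0$. The coefficient of $t^k$ in $\Bos^{-1}$ is the alternating sum of the characters of the terms \eqref{e:bar} of the bar complex. This complex splits according to \eqref{e:pieces}. On each summand, multiplying two factors that meet at a fixed break is an isomorphism, so the complex is exact. Hence neither $\Ferm$ nor $\Bos^{-1}$ has terms of degree greater than $d$.
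\end{proof}

Fix the following numbers:
\begin{equation*}
d=6N-5,\qquad r=5N-4,\qquad a_i=1+i(N-1)\quad(0\leq i\leq5).
\end{equation*}
Put $T=\{a_0,\ldots,a_5\}$ and $\Delta=\{2,\,2N,\,4N-2\}$. Then $a_0=1$ and $a_5=r$. Since $N\geq3$, the sets $T$ and $\Delta$ are disjoint subsets of $[r]$. Distinct elements of $\Delta$ differ by at least $N$.

Let $G$ be the graph on $[r]$ in which $a<b$ are joined if $b-a=1$ (a short edge) or $b-a\geq N$ (a long edge). Let $E$ be the direct sum of lines $\K\ve_{ab}$ of type $\{a,b\}$, one for each edge. For a function $\varphi$ on $[r]$ put
\begin{equation*}
\delta\varphi=\sum(\varphi(b)-\varphi(a))\ve_{ab}.
\end{equation*}
Define $W_0=E/\mathrm{im}\,\delta$, with $Y_a(W_0)$ the image of $Y_a(E)$. Write $\ve$ for the image of $\ve_{2,4N-2}$.

\begin{lemma}\label{l:graph}
The system $W_0$ has the following properties.
\begin{enumerate}
\item $Y_a\cap Y_b=0$ for $2\leq b-a<N$.
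\item $W_0|_S$ is acyclic for every interval $S\subsetneq[r]$.
\item $H_2(W_0)$ is a line spanned by the cycle $\zeta=(\ve_{ab})$, and $H_q(W_0)=0$ for all other $q\geq1$.
\item $\ve\notin Y_\Delta+\sum_{a\notin\Delta}Y_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex is joined to all but at most $2N-4$ of the others. So any two vertices have at least $r-2-2(2N-4)\geq5$ common neighbours, and $G$ stays connected when one or two vertices are removed. Let $1_a$ be the indicator function of $a$. It follows that $\mathrm{im}\,\delta$ meets $Y_a(E)$ in $\K\delta1_a$ and meets $Y_a(E)+Y_b(E)$ in $\K\delta1_a+\K\delta1_b$. Hence in $W_0$ the space $Y_a\cap Y_b$ is spanned by $\ve_{ab}$ if $ab$ is an edge, and is zero otherwise. This proves (1).

If $c\neq a,b$, then $\ve_{ab}\notin Y_c(W_0)$. Otherwise some function would take different values at $a$ and $b$ and equal values along all other edges avoiding $c$. This is impossible, since $a$ and $b$ have a common neighbour other than $c$. Thus $\ve_{ab}\neq0$ in $W_0$, and all triple intersections vanish.

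For any $S\subset[r]$ we obtain a surjection $C(E|_S)\to C(W_0|_S)$. Its kernel is the complex $\K^S\to\K^{[r]}/\{\text{constants}\}$ in degrees $1$ and $0$. The system $E|_S$ is acyclic, and the edges of $G\setminus S$ form a basis of $H_0(E|_S)$.

The long exact sequence now shows that $H_2(W_0|_S)$ is a line for $S=[r]$ and is zero otherwise. It also identifies $H_1(W_0|_S)$ with the locally constant functions on $G\setminus S$ modulo constants. If $S$ is an interval, then $G\setminus S$ is empty or connected, because $1$ and $r$ are joined. This proves (2). It also proves (3), since $\zeta\neq0$ and the boundary of $\zeta$ has components $\delta1_a=0$.

Finally, $Y_\Delta=0$ and $\Delta$ is a triangle in $G$. Taking the signed sum of coefficients around this triangle defines a linear form on $W_0$. It kills $Y_a$ for $a\notin\Delta$ and does not kill $\ve$. This proves (4).
\end{proof}

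\begin{lemma}\label{l:realize}
$W_0$ is the top system of a layered quiver with relations.
\end{lemma}

\begin{proof}
Take vertices $(c,\nu)$ of level $c$, with $\nu\in\{0,1,2\}$. Let $\mathsf x_c,\mathsf y_c,\mathsf z_c$ be arrows $(c-1,\nu)\to(c,\nu)$ for $\nu=0,1,2$ respectively. Add arrows $\mathsf s_c\colon(c-1,0)\to(c,1)$ and $\mathsf t_c\colon(c-1,1)\to(c,2)$. For $N\leq\alpha<\beta\leq r$ let $w(\alpha,\beta)$ be the path from $(0,0)$ to $(d,2)$ through $\mathsf s_\alpha$ and $\mathsf t_\beta$. Discard all vertices and arrows that lie on none of these paths. Put $w(\alpha,\beta)=0$ if $\alpha<N$ or $\beta>r$.

For each $c\in[r]$ impose the three relations
\begin{gather*}
\mathsf x^{N-2}(\mathsf{xs}-\mathsf{sy}),\qquad(\mathsf{tz}-\mathsf{yt})\mathsf z^{N-2},\\
\sum_{i=0}^{N-2}\mathsf x^i\,\mathsf{st}\,\mathsf z^{N-2-i}-\sum_{i=0}^{N-3}\mathsf x^i\,\mathsf{syt}\,\mathsf z^{N-3-i}.
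\end{gather*}
Here the letters of each word carry the subscripts $c,\ldots,c+N-1$, and words containing a discarded arrow are omitted. In the top system, $Y_c$ is then spanned by
\begin{align}
&w(c+N-1,\beta)-w(c+N-2,\beta),\qquad c+N\leq\beta\leq r,\label{e:r1}\\
&w(\alpha,c)-w(\alpha,c+1),\qquad N\leq\alpha<c,\label{e:r2}\\
&\sum_{\alpha=c}^{c+N-2}w(\alpha,\alpha+1)-\sum_{\alpha=c}^{c+N-3}w(\alpha,\alpha+2).\label{e:r3}
\end{align}

The short edges form a spanning tree of $G$, so the long edges form a basis of $W_0$. By triangularity,
\begin{equation*}
w(\alpha,\beta)\longmapsto\sum_{a\leq\alpha-N+1,\ b\geq\beta}\ve_{ab}
\end{equation*}
is a linear isomorphism onto $W_0$. It sends \eqref{e:r1} to $\sum_{b\geq\beta}\ve_{cb}$ and \eqref{e:r2} to $\sum_{a\leq\alpha-N+1}\ve_{ac}$. These vectors have the same span as the long edges at $c$.

For a long edge $ab$ put $m=\min(c+N-2,b-1)-\max(c,a+N-1)$. The coefficient of $\ve_{ab}$ in the image of \eqref{e:r3} is $\max(m+1,0)-\max(m,0)$. This is $1$ if $a<c<b$ and is $0$ otherwise. So the image of \eqref{e:r3} is $\sigma=\sum_{a<c<b}\ve_{ab}$.

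Applying $\delta$ to the indicator functions of $\{b:b>c\}$ and $\{b:b\geq c\}$ gives $\sigma=-\sum_b\ve_{cb}=-\sum_a\ve_{ac}$ in $W_0$. Thus each short edge at $c$ equals $-\sigma$ modulo the long edges at $c$. Hence $Y_c$ is mapped onto $Y_c(W_0)$.
\end{proof}

\begin{theorem}\label{t:higher}
For every field and every $N\geq3$ there are a finite-dimensional space $V$ and an idempotent $A\in\End(V^{\ot N})$ such that $\X_A$ is not $N$-Koszul, but $\Bos\times\Ferm=1$ for all $A$-Manin matrices.
\end{theorem}

\begin{proof}
{\it Step 1: the presentation.}
To the quiver of Lemma \ref{l:realize} add two full paths $u,u'$, each with its own new inner vertices. Add as relations the subpaths of $u$ of length $N$ starting at the levels $a-1$, $a\in\Delta$, and the initial subpath of $u'$ of length $N$. Call the resulting quiver $\Gamma$. Its top system is
\begin{equation*}
W_1=W_0\oplus\K u\oplus\K u',
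\end{equation*}
where $\K u$ has type $\Delta$ and $\K u'$ has type $\{1\}$. Put $g=\ve+u+u'$. Because of the term $u'$,
\begin{equation}\label{e:g}
g\notin\sum_{a\geq2}Y_a(W_1).
\end{equation}

Next attach a path $\ell_1\cdots\ell_{r-1}$ that starts at $o$ and otherwise has new vertices. For $1\leq i\leq5$ and each path $\pi$ of $\Gamma$ of length $a_i$ starting at $o$, add an arrow $[\pi]$ from the end of $\ell_{a_i-1}$ to the end of $\pi$. If $\pi$ has length $a_0=1$, put $[\pi]=\pi$. Impose the relations
\begin{equation}\label{e:ladder}
\ell_{a_{i-1}}\cdots\ell_{a_i-1}[\pi\pi']-[\pi]\pi',\qquad1\leq i\leq5,
\end{equation}
for all paths $\pi\pi'$ of $\Gamma$ starting at $o$ in which $\pi$ has length $a_{i-1}$ and $\pi'$ has length $N-1$.

For a full path $w=\pi\pi'$ of $\Gamma$ with $\pi$ of length $a_i$, put
\begin{equation*}
w^{(i)}=\ell_1\cdots\ell_{a_i-1}[\pi]\pi',\qquad0\leq i\leq5 .
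\end{equation*}
These are exactly the full paths of the enlarged quiver, and $w^{(0)}=w$. Extend the notation linearly to $w\in W_1$. Then $g^{(5)}=\ell_1\cdots\ell_{r-1}\rho$, where $\rho$ is a combination of paths of length $N$ with the same endpoints. Take $\rho$ as the last relation. Let $A$ be an idempotent whose image is spanned by all these relations, and let $W$ be the top system.

{\it Step 2: the top system.}
For $1\leq i\leq5$ let $D_i=\{w^{(i)}-w^{(i-1)}:w\in W_1\}$, a copy of the space $W_1$. The full paths span $W_1\oplus D_1\oplus\cdots\oplus D_5$. The relations \eqref{e:ladder} contribute $D_i$ to $Y_{a_{i-1}}$. The relations of $\Gamma$ contribute to $Y_a$ the spaces $Y_a(W_1)^{(i)}$ with $i=0$ or $a_i<a$. So, before $\rho$ is imposed, this decomposition is a direct sum of systems, with
\begin{equation}\label{e:D}
Y_a(D_i)=\begin{cases}D_i,&a=a_{i-1},\\ \text{the copy of }Y_a(W_1),&a>a_i,\\0,&\text{otherwise.}\end{cases}
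\end{equation}
The relation $\rho$ adds $g^{(5)}$ to $Y_r$. Taking a new line $\K u''$ of type $\{r\}$, we therefore have $W=\wt W/\K\omega$, where
\begin{gather*}
\wt W=W_1\oplus D_1\oplus\cdots\oplus D_5\oplus\K u'',\\
\omega=g^{(5)}-u''=g+\sum_{i=1}^5\big(g^{(i)}-g^{(i-1)}\big)-u''.
\end{gather*}
The subspace $Y_a(W)$ is the image of $\wt Y_a=Y_a(\wt W)$.

The system $D_i|_S$ is acyclic for every interval $S\subset[r]$. This is clear if $a_{i-1}\in S$, and otherwise it follows from \eqref{e:D} and Lemma \ref{l:graph}(2). Also $a>a_i$ implies $a-a_{i-1}\geq N$. Since $W_0$ is a direct summand of $\wt W$, it follows that $\wt W$ has all four properties listed in Lemma \ref{l:graph}.

We claim that
\begin{equation}\label{e:omega}
\omega\notin\sum_{a\in S}\wt Y_a\qquad\text{whenever }T\not\subset S .
\end{equation}
If $r\notin S$, this is seen from the component $u''$. If $a_{i-1}\notin S$ with $1\leq i\leq5$, it is seen from the component in $D_i$, by \eqref{e:g} and \eqref{e:D}.

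In particular the projection $\wt W\to W$ is injective on each $\wt Y_a+\wt Y_b$. Hence it identifies $\wt Y_I$ with $Y_I(W)$ for all $I\neq\emptyset$, and $C_q(W)=C_q(\wt W)$ for $q\geq1$. Thus $W$ satisfies \eqref{e:extra}, $H_2(W)=\K\zeta$, and $H_q(W)=0$ for $q\geq3$.

A proper interval $S$ omits $1$ or $r$. By \eqref{e:omega}, $W|_S$ and $\wt W|_S$ then have the same $1$-cycles as well, so $W|_S$ is acyclic.

Finally, put $\Sigma=\sum_a\wt Y_a$ and note that $\omega\in\Sigma$. Since $H_1(\wt W)=0$, we have $\Sigma=C_1/\partial C_2$. Therefore
\begin{equation*}
H_1(W)=\ker(\Sigma\to W)=\K\omega .
\end{equation*}

{\it Step 3: the master identity.}
Let $f$ be an endomorphism of $W$, acting by scalars $\lambda_1$ on $H_1(W)$ and $\lambda_2$ on $H_2(W)$. It induces an operator $\tilde f$ on $\Sigma=C_1/\partial C_2$. This operator preserves every $\wt Y_a$ and satisfies $\tilde f(\omega)=\lambda_1\omega$. In particular it preserves
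\begin{equation*}
L=\wt Y_\Delta+\sum_{a\notin\Delta}\wt Y_a .
\end{equation*}
Since $u\in\wt Y_\Delta$ and $T\cap\Delta=\emptyset$, we have $\omega\equiv\ve\pmod L$. Hence $\tilde f(\ve)\equiv\lambda_1\ve\pmod L$.

On the other hand, $f(\zeta)-\lambda_2\zeta$ is a boundary. Its component with index set $I=\{2,4N-2\}$ gives
\begin{equation*}
\tilde f(\ve)-\lambda_2\ve\in\sum_{a\notin I}\wt Y_{I\cup\{a\}}\subset L .
\end{equation*}
As $\ve\notin L$, we conclude that $\lambda_1=\lambda_2$. By Lemma \ref{l:quiver}(2), $\Bos\times\Ferm=1$ for all $A$-Manin matrices.

{\it Step 4: failure of the Koszul property.}
Exactness of \eqref{e:koszul} at $\X\ot J_N$ in total degree $d$ means that, in $V^{\ot d}$,
\begin{equation*}
R_r\cap\sum_{a<r}R_a=(R_r\cap R_{r-1})+\Big(R_r\cap\sum_{a\leq r-N}R_a\Big).
\end{equation*}
The last term equals $\sum_{a\leq r-N}(R_r\cap R_a)$, because $R_r$ and these $R_a$ involve disjoint tensor factors. If $\X_A$ were $N$-Koszul, the direct summand $W$ would thus satisfy
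\begin{equation*}
Y_r\cap\sum_{a<r}Y_a=\sum_{a<r}(Y_r\cap Y_a).
\end{equation*}
The image of $u''$ lies in the left side, since it equals the image of $g^{(5)}\in\sum_{a<r}\wt Y_a$. It does not lie in the right side: the projection identifies $\wt Y_r$ with $Y_r$ and $\wt Y_r\cap\wt Y_a$ with $Y_r\cap Y_a$, and no vector of $\wt Y_a$ with $a<r$ involves $u''$. So $\X_A$ is not $N$-Koszul.
\end{proof}

We end with a second difference between $N=2$ and $N\geq3$. The algebra $\X$ is {\it distributive} if the $R_a$ generate a distributive lattice in every $V^{\ot k}$. For $N=2$ this is equivalent to the Koszul property, by Backelin's theorem \cite[Chapter 2, Theorem 4.1]{PP}. Kriegk and Van den Bergh \cite{KV} leave open whether every $N$-Koszul algebra is distributive.

We use the following criterion from the subsection of \cite{KV} on Koszulity and the category $\mathrm{Cube}_\bullet$: if all $V^{\ot k}$ satisfy \eqref{e:extra}, then $\X$ is $N$-Koszul if and only if all $V^{\ot k}$ are acyclic. In the notation used there, $H_q(V^{\ot k})$ is $L_qF_{\X}(S_\emptyset)$.

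\begin{proposition}\label{p:nondist}
For every field and every $N\geq3$ there is an $N$-Koszul algebra that is not distributive.
\end{proposition}

\begin{proof}
Take a layered quiver with $d=3N-2$ and exactly two full paths $\pi,\pi'$. They share their first $N-1$ and their last $N-1$ arrows and are otherwise disjoint. As relations take the initial subpath of $\pi$ of length $N$, the final subpath of $\pi'$ of length $N$, the difference of the two middle parts, and all paths of length $N$ starting at a level $a-1$ with $N<a<2N-1$. The top system is a plane $W$ with
\begin{equation*}
Y_1=\K\pi,\qquad Y_N=\K(\pi-\pi'),\qquad Y_{2N-1}=\K\pi'.
\end{equation*}
The other subspaces are $Y_a=0$ for $1<a<N$ and $Y_a=W$ for $N<a<2N-1$. Three distinct lines in a plane do not generate a distributive lattice.

Condition \eqref{e:extra} is trivial for $c>N$. For $c\leq N$ it holds because then $Y_a\cap Y_b=0$. For every interval $S$, the system $W|_S$ either has a subspace equal to $W$ or has at most two nonzero subspaces. In both cases it is acyclic. By Lemma \ref{l:quiver}(1) and the criterion above, the algebra is $N$-Koszul.
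\end{proof}

\end{document}
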